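\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\vac}{{\mathbf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Con}{Con}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Representations of the fixed point subalgebras of strongly graded
vertex algebras by finite automorphism groups}
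\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple conformal vertex algebra which is strongly graded by a free
abelian group of finite rank and whose neutral component is of CFT type, and let
$G$ be a finite automorphism group of $V$ which permutes the components. We show
that all weak $V^G$-modules are completely reducible if and only if all weak
$V$-modules are. This happens exactly when the part of $V$ supported on some
subgroup of finite index is the tensor product of a regular vertex operator
algebra and the vertex algebra of a non-degenerate even lattice. For arbitrary
simple vertex algebras, complete reducibility need not pass from $V$ to $V^G$.
\end{abstract}

\section{Introduction}

A vertex algebra is called \emph{regular} if all of its weak modules are
completely reducible. For vertex operator algebras of CFT type, regularity is
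equivalent to rationality together with $C_2$-cofiniteness \cite{ABD,Li99}.
Regular vertex algebras need not be vertex operator algebras. The vertex algebra
$V_L$ of a non-degenerate even lattice $L$ is regular in every signature
\cite[Theorem 3.16]{DLM}, although its weights are unbounded below unless $L$ is
positive definite.

Orbifold theory \cite{DVVV} predicts that regularity passes from a simple vertex
algebra $V$ to the fixed point subalgebra $V^G$ of a finite automorphism group
$G$. For vertex operator algebras of CFT type this is now a theorem. The
subalgebra $V_L^+$ fixed by a lift $\theta$ of the isometry $-1$ was treated in
\cite{Abe,DJL}. For self-dual $V$, solvable groups were treated by Miyamoto and
Carnahan \cite{Miy,CM}, and all finite groups by Riesen \cite{Rie}, who used
\cite{Mc21}. Sun and Yang \cite[Theorem 1.1]{SY} removed self-duality: a simple
vertex operator algebra $V$ of CFT type is regular if and only if $V^G$ is. The
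general results rest on modular invariance of trace functions, which do not exist
when the weights are unbounded below. In that situation much less is known. For
$L$ not positive definite, Yamskulna \cite{Yam} proved that the $\N$-graded weak
$V_L^+$-modules are completely reducible. Tanabe \cite[Theorem 1.1]{T20} proved
that $V_L^+$ is regular, using his classification of its irreducible weak modules
\cite{T19} and relations found by computer.

We prove the prediction for a class which contains both the lattice vertex
algebras and the vertex operator algebras of CFT type. Following \cite{HLZ}, a
conformal vertex algebra $(V,\omega)$ is \emph{strongly $A$-graded}, for an
abelian group $A$, if
\[
V=\bigoplus_{\alpha\in A}V^\alpha,\qquad \vac,\omega\in V^0,\qquad
a_kV^\beta\subset V^{\alpha+\beta}\quad(a\in V^\alpha,\ k\in\Z),
\]
and each $V^\alpha$ is the sum of finite-dimensional weight spaces $V^\alpha_k$,
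$k\in\Z$, which vanish for $k\ll0$. We say that the grading is \emph{of CFT type}
if $A$ is free of finite rank, $V^0_0=\C\vac$, and $V^0_k=0$ for $k<0$. If $V$ is
simple, the support of the grading is a subgroup, and we take it to be $A$.

\begin{theorem}\label{th:main}
Let $V$ be a simple conformal vertex algebra with a strong grading of CFT type.
Let $G$ be a finite group of automorphisms of $V$ which fix $\omega$ and permute
the components $V^\alpha$. Then $V^G$ is regular if and only if $V$ is regular.
\end{theorem}

The case $V=V_L$, $G=\langle\theta\rangle$ is Tanabe's theorem. The case $A=0$ is
the theorem of Sun and Yang, which we use for cyclic groups. Theorem
\ref{th:main} also applies, for example, to Borcherds' vertex algebra
$V^\natural\otimes V_{II_{1,1}}$ \cite{Bor}. The grading is not assumed to come
from a Heisenberg subalgebra or from a lattice. The main step of the proof shows
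that regularity forces both.

\begin{theorem}\label{th:structure}
Let $V$ be a simple conformal vertex algebra with a strong $A$-grading of CFT
type. Then $V$ is regular if and only if there are a subgroup $K\subset A$ of
finite index, a non-degenerate even bilinear form on $K$, and a regular vertex
operator algebra $C$ of CFT type such that
\[
\bigoplus_{\alpha\in K}V^\alpha\cong C\otimes V_K
\]
as $K$-graded vertex algebras. In that case, for each $\chi\in\Hom(A,\C)$ there
is $j\in V^0_1$ such that $j_0$ acts on every $V^\alpha$ as the scalar
$\chi(\alpha)$.
\end{theorem}

One would like Theorem \ref{th:main} with no hypothesis other than simplicity.
That statement is false.

\begin{theorem}\label{th:example}
There are a simple regular vertex algebra $F$ and an automorphism $g$ of $F$ of
order $2$ such that $F^{\langle g\rangle}$ is not regular.
\end{theorem}

The algebra $F$ has uncountable dimension and no conformal vector. We do not know
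whether there is a conformal counterexample. In particular, we prove nothing
about automorphisms of an indefinite $V_L$ which permute the components of no
strong grading of CFT type.

The proof runs as follows. We first show that $V^G$ is regular if and only if,
for every $g\in G$, the $g$-twisted weak $V$-modules are completely reducible
(Proposition \ref{pr:twisted}). This is the usual principle of orbifold theory;
see \cite{DRX,Mc19} for vertex operator algebras and \cite{T09,T19} for other
cases. We need it for modules with no grading, so we include a proof. It remains
to control the twisted modules, and Theorem \ref{th:structure} does this. To
prove that theorem, we choose in each $V^\alpha$ a lowest weight vector on which
all fields have poles of order bounded independently of $\alpha$, after a shift
by some $\lambda_\alpha\in\Hom(A,\Z)$ (Lemma \ref{le:good}). By regularity, the
corresponding matrix coefficients generate a coherent sheaf on the Zariski
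closure of the points $\lambda_\alpha$. At a general point, a tangent vector
$\chi$ gives a first order twisted deformation of the module $V$. Applying
$L(-1)$ to the deformed vacuum produces the vector $j$ (Lemma \ref{le:current}).
The lattice is then found with Li's operators $\Delta(h,z)$, as in
\cite{DM04,Mas}. For $V=V_L$ the argument needs neither \cite{SY} nor a computer.

Section \ref{se:pre} contains definitions and three lemmas. Section
\ref{se:twisted} gives the reduction to twisted modules. Theorem
\ref{th:structure} is proved in Section \ref{se:structure}, and Theorems
\ref{th:main} and \ref{th:example} in Section \ref{se:main}.

\section{Preliminary}\label{se:pre}

Our references for vertex algebras are \cite{FLM,LL}. The ground field is $\C$,
and $\N=\{0,1,2,\dots\}$. A vertex algebra is \emph{simple} if it is irreducible
as a weak module over itself. If $V$ has countable dimension, then so does every
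irreducible twisted or untwisted weak module. Such a module has only scalar
endomorphisms, so the Jacobson density theorem applies over $\C$.

For a vector space $M$ put
\[
\cP_r(M)=\bigcup_{m\ge1}M[[z_1^{1/m},\dots,z_r^{1/m}]]
[(z_1\cdots z_r)^{-1}][\log z_1,\dots,\log z_r].
\]
The homogeneous components of $f\in\cP_r(M)$ are finite sums of monomials. Hence:
\begin{itemize}
\item[(T)] $f$ is determined by its Taylor expansion along the diagonal, that is,
by the result of the substitution $z_i=ze^{s_i}$.
\end{itemize}
Applied to quotients of $M$, this shows that the coefficients of $f$ lie in the
span of the coefficients of its expansion. We write $\gamma_z$ for the
substitution $z^e\mapsto\exp(2\pi\sqrt{-1}\,e)z^e$,
$\log z\mapsto\log z+2\pi\sqrt{-1}$.

\begin{definition}
A \emph{multivalued $V$-module} is a vector space $M$ with a linear map
$Y_M:V\to\Hom(M,\cP_1(M))$ such that $Y_M(\vac,z)=\id$ and such that for all
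$a,b\in V$ there is $N\in\N$ with
\begin{gather}
(z-w)^N[Y_M(a,z),Y_M(b,w)]=0,\label{eq:loc}\\
\big((z-w)^NY_M(a,z)Y_M(b,w)v\big)\big|_{z=w+t}=t^NY_M(Y(a,t)b,w)v
\quad(v\in M).\label{eq:ass}
\end{gather}
Let $g$ be an automorphism of finite order. We call $M$ a \emph{$g$-twisted weak
module} if moreover $\gamma_zY_M(a,z)=Y_M(ga,z)$ for all $a$. We call $V$
\emph{$g$-regular} if all such modules are completely reducible.
\end{definition}

By \eqref{eq:loc}, the series expanded in \eqref{eq:ass} lies in $\cP_2(M)$. In a
$g$-twisted weak module no logarithms occur, and the definition agrees with the
usual one by the twisted Jacobi identity \cite{Bak}. By \eqref{eq:ass} and (T),
the submodule generated by a subset $X$ is the span $V\cdot X$ of the
coefficients of the series $Y_M(a,z)v$ with $a\in V$, $v\in X$.

The next lemma is essentially contained in \cite{DM97}.

\begin{lemma}\label{le:galois}
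Let $V$ be simple and of countable dimension.
\begin{enumerate}
\item The map $V\otimes V\to V((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective.
\item For a finite automorphism group $G$ there are finitely many
$x^i,y^i\in V$ and $l_i\in\Z$ such that
\begin{equation}\label{eq:galois}
\sum_i(gx^i)_{l_i}(g'y^i)=\delta_{g,g'}\vac\qquad(g,g'\in G).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By locality, the tuples $(b^i)$ with $\sum_iY(a^i,z)b^i=0$ form a submodule
of a finite direct sum of copies of $V$. If it contains a linearly independent
tuple, then it contains every tuple by density, and all $a^i$ vanish.

(2) By (1), the class of irreducible $G$-modules occurring in $V$ is closed under
taking constituents of tensor products. Since $G$ acts faithfully, all
irreducible $G$-modules occur. Let $X\subset V$ be a finite-dimensional
$G$-submodule and $f\in X^*$. By density, some finite sum of modes acts on $X$ as
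$y\mapsto f(y)\vac$. Thus every matrix coefficient of $G$, and hence the function
$\delta_{g,1}$, has the form $g\mapsto\sum_ix^i_{l_i}(gy^i)$.
\end{proof}

Let $\kappa$ be an integer-valued function on a spanning set of $V$. For a weak
module $M$ put
\[
M_\kappa=\{v\in M\mid a_kv=0\text{ whenever }k\ge\kappa(a)\}.
\]
The following is a variant of Li's argument in \cite{Li99}.

\begin{lemma}\label{le:compact}
If $V$ is regular and of countable dimension, then $\sum_M\dim M_\kappa<\infty$,
where $M$ runs over the isomorphism classes of irreducible weak modules.
\end{lemma}

\begin{proof}
Otherwise there are irreducible modules $M^1,M^2,\dots$, any two equal or
non-isomorphic, and vectors $v^i\in M^i_\kappa$ such that those lying in the same
module are linearly independent. The vector $(v^i)\in\prod_iM^i$ is killed by
$a_k$ for $k\ge\kappa(a)$, so it generates a weak module. This module is cyclic
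and completely reducible, hence of finite length. By density it maps onto
$M^1\oplus\dots\oplus M^k$ for every $k$, a contradiction.
\end{proof}

Let $K$ be a non-degenerate even lattice and $\fh=\C\otimes K\subset V_K$. The
next lemma extends \cite[Theorem 3.16]{DLM} to twisted modules. Under a grading
assumption on the modules, it is due to Bakalov and Kac \cite{BK}.

\begin{lemma}\label{le:lattice}
Let $g$ be an automorphism of $V_K$ of finite order $m$ with $g\fh=\fh$. Then
$V_K$ is $g$-regular. If $C$ is an $f$-regular vertex algebra, then
$C\otimes V_K$ is $f\otimes g$-regular.
\end{lemma}

\begin{proof}
Let $M$ be a $g$-twisted weak module, and put $X_\alpha(z)=Y_M(e^\alpha,z)$. The
Jacobi identity gives $[h_r,X_\alpha(z)]\in\C z^rX_\alpha(z)$ for $h\in\fh$ and
$r\in\frac1m\Z$. It also shows that
$Z(z)=\exp(\sum_{r<0}\alpha_rz^{-r}/r)X_\alpha(z)$ satisfies
\begin{equation}\label{eq:ode}
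z\partial_zZ(z)=Z(z)\Big(b_\alpha+\sum_{r\ge0}\alpha_rz^{-r}\Big)
\end{equation}
for a scalar $b_\alpha$; see \cite[Section 4.2]{BK}.

Fix $v\in M$, and let $W$ be the space generated from $v$ by the commuting
operators $h_r$, $r\ge0$. They vanish on $W$ for large $r$. By the commutator
formula, the poles of $X_{\pm\alpha}(z)w$ have bounded order for $w\in W$. Some
product $e^{-\alpha}_le^\alpha$ is a non-zero multiple of $\vac$, so
\eqref{eq:ass} recovers $w\in W$ from a fixed finite set of coefficients of
$X_\alpha(z)w$. Hence $Z(z)=\sum_kZ_kz^k$ lies in $\Hom(W,M)((z^{1/m}))$, and
finitely many of the $Z_k$ have zero common kernel.

Let $s>0$, and suppose that $\alpha_r$ is nilpotent on $W$ for all $r>s$. Regard
$\Hom(W,M)$ as a module over the polynomial ring in the $\alpha_r$, $r\ge0$, and
invert $\alpha_s$. Then \eqref{eq:ode} has no non-zero lower truncated solution:
filter by the powers of the ideal generated by the $\alpha_r$ with $r>s$, and
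compare lowest terms. So each $Z_k$ is killed by a power of $\alpha_s$, and
$\alpha_s$ is nilpotent on $W$. By descending induction this holds for all $s>0$.

Now $Z(z)\exp(\sum_{r>0}\alpha_rz^{-r}/r)=\sum_kZ'_kz^k$ is defined, and
$Z'_k(\alpha_0+b_\alpha-k)=0$. Each $Z_k$ is a finite combination of the $Z'_l$
over our polynomial ring. Hence a polynomial in $\alpha_0$ with distinct roots
vanishes on $W$.

It follows that $M=\mathcal F\otimes\Omega$, where $\mathcal F$ is the twisted
Fock space and $\Omega$ is a sum of weight spaces $\Omega_\mu$ for the fixed
subspace $\fh^g$. The formal computations of
\cite[Lemma 4.1 and Corollary 4.1]{BK} now apply. The field $X_\alpha(z)$ is the
usual product of exponentials times $U_\alpha z^{\alpha_0+b_\alpha}$. Here
$U_\alpha$ acts on $\Omega$ and shifts weights by the projection of $\alpha$ to
$\fh^g$. The leading term of \eqref{eq:ass} and the condition on $\gamma_z$ give
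\[
U_0=\id,\qquad U_\alpha U_\beta\in\C^\times U_{\alpha+\beta},\qquad
U_{g\alpha}\in\C^\times U_\alpha\exp(2\pi\sqrt{-1}\,\alpha_0).
\]
Submodules of $M$ correspond to graded subspaces $\Omega'\subset\Omega$ stable
under all $U_\alpha$. The stabilizer of a weight is $K_1=K\cap(\fh^g)^\perp$. Its
subgroup $(1-g)K$ has finite index and acts on $\Omega_\mu$ by scalars. By
averaging, $\Omega'_\mu$ has a $K_1$-stable complement in $\Omega_\mu$. Choose
one for a single $\mu$ in each $K$-orbit and translate it by the $U_\alpha$. This
gives a complement of $\Omega'$, so $V_K$ is $g$-regular.

An $f\otimes g$-twisted weak module $M$ is therefore
$\bigoplus_N\Hom_{V_K}(N,M)\otimes N$, where $N$ runs over the irreducible
$g$-twisted weak $V_K$-modules. Since $N$ is cyclic, $\Hom_{V_K}(N,M)$ is an
$f$-twisted weak $C$-module. The second assertion follows.
\end{proof}

\section{Reduction to twisted modules}\label{se:twisted}

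In this section $V$ is a simple vertex algebra of countable dimension and $G$ is
a finite automorphism group of $V$.

\begin{proposition}\label{pr:twisted}
$V^G$ is regular if and only if $V$ is $g$-regular for all $g\in G$.
\end{proposition}

We may assume that $n=|G|\ge2$. Put $m=n!$, and let $\Tr=\sum_{g\in G}g$ act
diagonally on tensors. Fix a weak $V^G$-module $M$ and $v\in M$. Fix also a
finite family of finite-dimensional $G$-stable subspaces of $V$, one of which
contains the $x^i,y^i$ of \eqref{eq:galois}. For two such subspaces let $N(X,X')$
be the least even $N\ge0$ with $t^NY(X,t)X'\subset V[[t]]$.

By a \emph{tensor with $r$ legs} we mean an element
$\tau=\sum a^1\otimes\dots\otimes a^r$ of $(X_1\otimes\dots\otimes X_r)^G$, where
the $X_i$ belong to our family. Put $N_{ij}=N(X_i,X_j)$ and
\begin{align*}
F_\tau(t_1,\dots,t_r)&=\prod_{i<j}(t_i-t_j)^{N_{ij}}
\sum Y(a^1,t_1)\cdots Y(a^r,t_r)\vac\in V^G[[t_1,\dots,t_r]],\\
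h_\tau&=Y_M\big(F_\tau(z_1-z,\dots,z_r-z),z\big)v\big|_{z_i=ze^{s_i}}
\in M((z))[[s_1,\dots,s_r]].
\end{align*}
We shall show that $h_\tau$ is the expansion of an element of $\cP_r(M)$.

Let $\theta_i=\partial/\partial s_i$ be the Euler operator of $z_i$, and put
$\theta_S=\sum_{i\in S}\theta_i$. Translation covariance gives
\begin{equation}\label{eq:euler}
z\partial_zh_\tau=(\theta_1+\dots+\theta_r)h_\tau.
\end{equation}
For a polynomial $p$ in the $\theta_i$ put $\langle p,h\rangle=(ph)|_{s=0}$. Let
$\nu_\tau(k)$ be the least $\nu\in\N$ such that
$\langle p,h_\tau\rangle\in z^{-\nu}M[[z]]$ whenever $\deg p\le k$. Let $\nu(k)$
be the maximum of $\nu_\tau(k)$ over the tensors with at most $n$ legs, and put
\[
\nu_r(k)=\max\{\nu(k_1)+\dots+\nu(k_r)\mid k_i\in\N,\ k_1+\dots+k_r\le k\}.
\]

We say that $\tau$ \emph{splits along} a set $S$ of legs if
$\tau=\tau'\otimes\tau''$, where $\tau'$ is an invariant tensor on the legs in
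$S$ and $\tau''$ is one on the other legs. We use the identity behind Noether's
bound \cite{Fog}. For vectors $a^g$ indexed by $G$ and any $f\in G$, we have
$\bigotimes_g(fga^g-a^g)=0$. Expand this and sum over $f$. Then $\bigotimes_ga^g$
becomes a combination of terms, each with an invariant factor on a non-empty set
of legs. Tensoring with further legs and averaging, we obtain:
\begin{itemize}
\item[(N)] If $J$ is a set of $n$ legs of $\tau$, then $\tau$ is a sum of
tensors, each of which splits along a non-empty subset of $J$.
\end{itemize}

\begin{lemma}\label{le:split}
Let $\tau$ have at most $r$ legs. Then $\nu_\tau\le\nu_r$. Suppose that $\tau$
splits along $S$, that $\deg p\le k$, and that $q$ is a polynomial in one
variable. Then:
\begin{enumerate}
\item $\langle p\,q(\theta_S),h_\tau\rangle\in z^{-\nu_r(k)}M[[z]]$.
\item The coefficient of $z^d$ in this series is zero if $q$ vanishes at all
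integers in $[-\nu_r(k),d+\nu_r(k)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\tau'\otimes\tau''$. Put $z_i=ue^{s_i}$ for $i\in S$ and $z_j=we^{s_j}$
for $j\notin S$, and consider
\[
H=\prod_{i\in S,\,j\notin S}(z_i-z_j)^{N_{ij}}\,
Y_M(F_{\tau'}(z_i-u),u)\,Y_M(F_{\tau''}(z_j-w),w)v.
\]
In $V$ we have
\[
\prod_{i\in S,\,j\notin S}(t+t_i-t_j)^{N_{ij}}\,Y(F_{\tau'}(t_i),t)F_{\tau''}(t_j)
=F_\tau(t+t_i,t_j),
\]
which has no pole in $t$. Apply the Jacobi identity for $M$ to each coefficient
in the $t_i,t_j$. It shows that the two fields in $H$ may be interchanged and
that $H|_{u=w=z}=h_\tau$.

Consider the coefficient in $H$ of a monomial of degree $k'$ in the $s_i$ and
$k''$ in the $s_j$. The two orders of the fields show that it lies in
$u^{-\nu_{\tau'}(k')}w^{-\nu_{\tau''}(k'')}M[[u,w]]$. Together with (N), this
gives $\nu_\tau\le\nu_r$ for all tensors, by induction on the number of legs. As
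in \eqref{eq:euler}, we have $\theta_SH=u\partial_uH$. Hence
$\langle p\,q(\theta_S),h_\tau\rangle=q(u\partial_u)\langle p,H\rangle|_{u=w=z}$,
and (1) and (2) follow.
\end{proof}

The next lemma passes from the operators $\theta_S$ to a single $\theta_i$.

\begin{lemma}\label{le:key}
For each $r$ there is a positive integer $c$ with the following property. Let
$B,B'\in\N$ and $q(t)=\prod_{e=-B}^{B'}(t-e)$. Then there is a non-zero
polynomial $Q$ with $\deg Q\le c\deg q$ such that:
\begin{enumerate}
\item The roots of $Q$ lie in $\frac1m\Z$, are at least $-c(B+1)$, and have
multiplicity less than $2^n$.
\item For every $\tau$ with at most $r$ legs, every leg $i$ and every $p$, the
series $\langle p\,Q(\theta_i),h_\tau\rangle$ is a linear combination of series
$z^e\langle p'q(\theta_S),h_\sigma\rangle$. Here $|e|\le c$, the tensor $\sigma$
has at most $r+2n$ legs and splits along $S$, and
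\[
\deg p'\le\deg p+\deg Q-\deg q+c.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry take $i=1$, and write $\tau=\sum a\otimes b$ with $a\in X_1$. For
$I=(i_1,\dots,i_{n-1})$ put
\[
\tau_I=\sum\Tr(a\otimes x^{i_1})\otimes\Tr(y^{i_1}\otimes x^{i_2})
\otimes\dots\otimes\Tr(y^{i_{n-1}}\otimes b).
\]
Attach the variable $w'_j$ to $x^{i_j}$ and $w_j$ to $y^{i_j}$, and put
$w_0=z_1$. Apply $\prod_j\Res_{w'_j=w_j}(w'_j-w_j)^{l_{i_j}}$ to the product of
vertex operators given by $\tau_I$, and sum over $I$. By \eqref{eq:galois} the
result is $n$ times the product given by $\tau$. Clearing denominators, we get
\[
Ph_\tau=\sum_I(D_Ih_{\tau_I})|_{w'=w}.
\]
Here the $D_I$ are polynomials in the variables and their Euler operators, and
$P$ is a product of factors $w_j$, $w_j-z_i$ and $w_j-w_l$ with $j,l\ge1$. All
variables are written in the form $ze^s$.

Let $\mu_j$ be the Euler operator of $w_j$ after the restriction $w'=w$, for
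$1\le j<n$. Then $\mu_jh_\tau=0$. As a polynomial in $w_1,\dots,w_{n-1}$, $P$ has
lexicographically leading coefficient $\pm1$. Apply a polynomial in the $\mu_j$
which fixes the leading monomial and kills the others, and divide by that
monomial. We obtain a finite sum
\begin{equation}\label{eq:contract}
h_\tau=\sum_l\mathfrak m_l\,(p_lh_{\tau_{I_l}})|_{w'=w},
\end{equation}
where the $\mathfrak m_l$ are Laurent monomials and the $p_l$ are polynomials in
the Euler operators. They depend only on the spaces attached to the legs of
$\tau$, so only finitely many occur.

For non-empty $S\subset\{0,\dots,n-1\}$ put
$\ell_S=|S|\theta_1+\sum_{j\in S}(\mu_1+\dots+\mu_j)$. On the left of
\eqref{eq:contract}, $\ell_S$ acts as $|S|\theta_1$. Moving it past
$\mathfrak m_l$ adds an integer, whose absolute value is at most a constant
$c_0$. Before the restriction, $\mu_j$ is $\theta_{w_j}+\theta_{w'_j}$. So with
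$\varepsilon_j=\theta_{w_{j-1}}+\theta_{w'_j}$ and
$\theta_S=\sum_{j\in S}\theta_{w_j}$ we have
\[
\ell_S=\theta_S+\sum_{j\in S}(\varepsilon_1+\dots+\varepsilon_j).
\]
Let $Q_0(t)=\prod(t-e)$, the product over the integers
$e\in[-n^2B-c_0,\,n^2B'+c_0]$, and let $Q(t)=\prod_SQ_0(|S|t)$. Then (1) and the
bound on $\deg Q$ hold for large $c$.

For an integer $e$ with $|e|\le c_0$, the polynomial $Q_0(\ell_S+e)$ vanishes
whenever $\theta_S$ and all $\varepsilon_j$ take values among the roots of $q$.
Successive division by $q(\theta_S)$ and the $q(\varepsilon_j)$ therefore leaves
no remainder. Multiplying over $S$, we get for $|e_S|\le c_0$
\[
\prod_SQ_0(\ell_S+e_S)=R\prod_Sq(\theta_S)+\sum_jR_j\,q(\varepsilon_j),
\]
where every summand has degree at most $\deg Q$.

Now apply $p\prod_SQ_0(\ell_S)$ to \eqref{eq:contract} and put $s=0$. The terms
containing $q(\varepsilon_j)$ have the required form, because $\tau_I$ is a sum
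of tensors which split along $\{w_{j-1},w'_j\}$. For the term containing
$\prod_Sq(\theta_S)$, decompose $\tau_I$ by (N) with $J=\{w_0,\dots,w_{n-1}\}$.
\end{proof}

\begin{lemma}\label{le:puiseux}
For every tensor $\tau$ with $r$ legs, $h_\tau$ is the expansion of a unique
element $\hat h_\tau(v)\in\cP_r(M)$. Its exponents lie in $\frac1m\Z$.
\end{lemma}

\begin{proof}
We first use Lemma \ref{le:key} with $r=n$ to show that $\nu$ is bounded. If
$\deg Q\le k/2n$, then every polynomial of degree at most $k$ in at most $n$
variables has the form
\begin{equation}\label{eq:divide}
p_0+\sum_ip_iQ(\theta_i),\qquad\deg p_0\le k/2,\quad\deg p_i+\deg Q\le k.
\end{equation}
For large $k$ this applies with $B=B'=\lfloor k/8nc\rfloor$. By Lemma
\ref{le:split}(1), there is $0<\eta<1/2$ such that
\[
\nu(k)\le\nu_{3n}((1-\eta)k)+c\qquad(k\gg0).
\]
Choose $0<\rho<1$ with $\delta=(3n)^{1-\rho}(1-\eta)^\rho<1$. If
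$\nu(j)\le\nu(0)+c_1j^\rho$ for all $j<k$, concavity gives
$\nu(k)\le3n\nu(0)+c+\delta c_1k^\rho$. For large $c_1$, induction therefore
gives $\nu(k)\le\nu(0)+c_1k^\rho$ for all $k$.

Thus for large $k$ we may also take $B=B'=\nu_{3n}(k)+c$ in \eqref{eq:divide}.
Then $\deg p'\le k$ in Lemma \ref{le:key}. By Lemma \ref{le:split}(2), the series
$\langle p_iQ(\theta_i),h_\tau\rangle$ have no pole. Hence $\nu(k)\le\nu(k/2)$
for large $k$, and $\nu$ is bounded.

Now let $r$ be arbitrary, let $B$ be an upper bound for $\nu_{r+2n}$, and write
$h_\tau=\sum_{d\ge-B}h_dz^d$. Take $B'=B+c+|d|$. Lemmas \ref{le:key} and
\ref{le:split}(2), applied to all $p$, give $Q(\theta_i)h_d=0$ for all $i$. So
$h_d$ is a finite sum of terms $f(s)\exp(\sum_ie_is_i)$ with distinct exponents.
Here $e_i\in\frac1m\Z$, $e_i\ge-c(B+1)$, and $f$ is a polynomial of degree less
than $2^n$ in each variable. By \eqref{eq:euler}, $\sum_ie_i=d$ and
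$\sum_i\theta_if=0$. Hence $z^df(s)\exp(\sum_ie_is_i)$ is the expansion of
$f(\log z_1,\dots,\log z_r)\prod_iz_i^{e_i}$. The sum over $d$ lies in
$\cP_r(M)$, and it is unique by (T).
\end{proof}

A multivalued module is \emph{equivariant} if $G$ acts on it with
$gY(a,z)g^{-1}=Y(ga,z)$. For a family $f_i(z',z)$ put
$\Con f_i=\sum_i\Res_tt^{l_i}f_i(z+t,z)$. By \eqref{eq:ass} and
\eqref{eq:galois}, on every multivalued module
\begin{equation}\label{eq:con}
\Con Y(gx^i,z')Y(g'y^i,z)=\delta_{g,g'}\id.
\end{equation}

\begin{lemma}\label{le:embed}
Every weak $V^G$-module $M$ embeds in $\widetilde M^G$ for an equivariant module
$\widetilde M$ which is a direct sum of $g$-twisted weak modules, $g\in G$.
\end{lemma}

\begin{proof}
For $a^1,\dots,a^r\in V$ let $X_i$ be the span of $Ga^i$, and let
$\tau=\frac1n\Tr(a^1\otimes\dots\otimes a^r)$. Put
\[
\Phi(a^1,\dots,a^r)v=\hat h_\tau(v)\prod_{i<j}(z_i-z_j)^{-N_{ij}}.
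\]
By (T), identities among the $F_\tau$ pass to $\Phi$. Thus $\Phi$ is multilinear,
$G$-invariant and symmetric in the pairs $(a^i,z_i)$, and its expansion at
$z_1=z_2+t$ is $\Phi(Y(a^1,t)a^2,a^3,\dots)v$. If $\tau=\tau'\otimes\tau''$
splits along $S$, then
\begin{equation}\label{eq:factor}
\hat h_\tau(v)=\prod_{i\in S,\,j\notin S}(z_i-z_j)^{N_{ij}}\,
\hat h_{\tau'}(\hat h_{\tau''}(v)).
\end{equation}
Indeed, make the substitution used in the proof of Lemma \ref{le:split}. The
right side becomes $H$. Both sides satisfy $u\partial_u=\theta_S$ and agree at
$u=w$, so they are equal by (T).

The tensor $\Tr(b\otimes a)$ is obtained from the tensors
$\Tr(b\otimes x^i)\otimes\Tr(y^i\otimes a)$ by $\Con$. Hence \eqref{eq:factor}
bounds the pole order in $z_r$ and the degree in $\log z_r$ of the numerator of
$\Phi(a^1,\dots,a^r)v$ in terms of $a^r$ and $v$ alone.

Let $\mathcal T$ be the tensor algebra on symbols $a_{e,l}$, linear in $a\in V$,
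with $e\in\frac1m\Z$ and $l\in\N$. Put $Y(a,z)=\sum a_{e,l}z^e(\log z)^l$. Define
a map $\mathcal T\otimes M\to M$ by sending $v$ to itself and
$Y(a^1,z_1)\cdots Y(a^r,z_r)v$ to the expansion of $\Phi(a^1,\dots,a^r)v$ in the
region $|z_1|\gg\dots\gg|z_r|$. Let $\widetilde M$ be the quotient of
$\mathcal T\otimes M$ by the largest $\mathcal T$-submodule of the kernel. The
group $G$ acts on $\widetilde M$ through $\mathcal T$, and $M$ embeds in
$\widetilde M^G$.

Symmetry of $\Phi$ gives \eqref{eq:loc}. The uniform bound above gives
$Y(a,z)v\in\cP_1(\widetilde M)$ for $v\in M$, and locality extends this to all
vectors of $\widetilde M$. The expansion at $z_1=z_2+t$ gives \eqref{eq:ass}. For
$a\in V^G$, \eqref{eq:factor} shows that $Y(a,z)$ is fixed by $\gamma_z$ and
extends $Y_M(a,z)$. It also shows that $Y(\vac,z)=\id$. So $\widetilde M$ is an
equivariant multivalued module.

It remains to decompose $\widetilde M$. Multiplying on the right by a field and
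using \eqref{eq:con}, we see that for operators $b_g$ on $\widetilde M$,
\begin{equation}\label{eq:indep}
\sum_gb_gY(ga,w)=0\text{ for all }a\in V
\quad\Longrightarrow\quad b_g=0\text{ for all }g.
\end{equation}
Put $E_g(z)=\Con\big(\gamma_{z'}Y(x^i,z')\big)Y(gy^i,z)$. This field is local
with every $Y(a,w)$. The sum $\sum_gY(gy^i,z)Y(ga,w)$ is fixed by
$\gamma_z\gamma_w$, because its expansion along the diagonal involves only fields
of $V^G$. Therefore
\begin{align*}
\sum_gE_g(z)Y(ga,w)
&=\gamma_z\gamma_w\sum_g\Con Y(x^i,z')Y(gy^i,z)Y(ga,w)\\
&=\gamma_wY(a,w).
\end{align*}
By \eqref{eq:indep}, $E_g(z)$ is a constant operator $E_g$. By locality it
commutes with all fields. Taking $a=\vac$ gives $\sum_gE_g=\id$. Applying
$\gamma_z\gamma_w$ to \eqref{eq:ass} gives
\[
\sum_{g,g'}(E_gE_{g'}-\delta_{g,g'}E_g)Y(ga,z)Y(g'b,w)=0.
\]
By two applications of \eqref{eq:indep}, the $E_g$ are orthogonal idempotents.
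Hence $\widetilde M=\bigoplus_gE_g\widetilde M$, and $E_g\widetilde M$ is
$g$-twisted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:twisted}]
If $P$ is a $V^G$-submodule of the invariants of an equivariant module, then
averaging shows that $(V\cdot P)^G=P$.

Suppose that $V$ is $g$-regular for all $g$, and let $P\subset M$ be weak
$V^G$-modules. The module $\widetilde M$ of Lemma \ref{le:embed} is completely
reducible. So there is a projection onto $V\cdot P$ which commutes with the
fields. Its average over $G$ restricts to a projection $M\to P$ of
$V^G$-modules. Thus $V^G$ is regular.

For the converse, note that an equivariant module with no non-zero invariants is
zero. Indeed, $\sum_gY(gy^i,z)gv=0$ for each of its vectors $v$, and
\eqref{eq:con} gives $v=0$. Now let $V^G$ be regular, and let $N'\subset N$ be
$g$-twisted weak modules. Then $\widetilde N=\C[G]\otimes N$ is equivariant, with
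$Y(a,z)(f\otimes v)=f\otimes Y_N(f^{-1}a,z)v$. It contains
$\widetilde N'=\C[G]\otimes N'$. Write
$\widetilde N^G=(\widetilde N')^G\oplus P$ as $V^G$-modules. The modules
$\widetilde N'\cap V\cdot P$ and $\widetilde N/(\widetilde N'+V\cdot P)$ have no
non-zero invariants, so they vanish. Hence $N'$ is a direct summand of
$\widetilde N$, and therefore of $N$.
\end{proof}

\section{Proof of Theorem \ref{th:structure}}\label{se:structure}

Let $V$ be a simple conformal vertex algebra with a strong $A$-grading of CFT
type, and write $L(k)=\omega_{k+1}$. ``Homogeneous'' refers to both gradings.
Since $V=V\cdot b$ for $b\ne0$, each $V^\alpha$ is an irreducible $V^0$-module.
Let $V'=\bigoplus_{\alpha,k}(V^\alpha_k)^*$ be the contragredient module
\cite{HLZ}.

\begin{lemma}\label{le:cofinite}
Suppose that $V$ is regular, and let $k(a)$ be an integer for each homogeneous
$a\in V$. Then the span of the vectors $a_{-l}b$ with $l\ge k(a)$ and $b\in V$
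has finite codimension in $V$.
\end{lemma}

\begin{proof}
The span is graded, so it suffices to show that its annihilator in $V'$ is
finite-dimensional. The action on $V'$ is given by the finite sum
\[
\langle a_l\phi,b\rangle=(-1)^{\wt a}\sum_{j\ge0}\frac1{j!}
\big\langle\phi,(L(1)^ja)_{2\wt a-j-l-2}\,b\big\rangle.
\]
Hence the annihilator lies in $V'_\kappa$ for a suitable $\kappa$. Since $V$ is
simple, any non-zero homogeneous vector generates $V'$. So $V'$ is a finite
direct sum of irreducible modules, and Lemma \ref{le:compact} applies.
\end{proof}

Let $T_\alpha$ be the lowest weight space of $V^\alpha$, and regard $T_\alpha^*$
as a subspace of $V'$.

\begin{lemma}\label{le:good}
For each $\alpha\in A$ one can choose non-zero vectors $v_\alpha\in T_\alpha$,
$v'_\alpha\in T_\alpha^*$ and an element $\lambda_\alpha\in\Hom(A,\Z)$ with the
following property. For every $\beta\in A$ and $a\in V^\beta$ there is
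$\kappa(a)\in\N$ such that, for all $\alpha$,
\begin{equation}\label{eq:good}
\begin{aligned}
Y(a,t)v_\alpha&\in t^{\lambda_\alpha(\beta)-\kappa(a)}V[[t]],\\
v'_\alpha\circ Y(a,t)&\in t^{\lambda_\alpha(\beta)+\kappa(a)}V'[[t^{-1}]].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_r$ be a basis of $A$, and choose non-zero homogeneous
$b^i\in V^{\beta_i}$. Since $\vac\in V\cdot b^i$ and $V^0_0=\C\vac$, there is a
homogeneous $a^i\in V^{-\beta_i}$ with a mode that sends $b^i$ to $\vac$. Let
$N\ge0$ be even and a common order of locality for all these vectors. Put
\[
F_i(z,w)=(z-w)^NY(a^i,z)Y(b^i,w),\qquad d_i=N-\wt a^i-\wt b^i\ge0.
\]
The coefficient of $z^pw^q$ in $F_i$ raises weights by $p+q-d_i$. Let $F_{i,e}$
be the coefficient of $z^{d_i-e}w^e$. It preserves $T_\alpha$, and
\eqref{eq:ass} gives $\sum_e\binom{d_i-e}{d_i}F_{i,e}=\id$. So for each $\alpha$
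there are integers $e_i$ such that $P_\alpha=F_{1,e_1}\cdots F_{r,e_r}$ is
non-zero on $T_\alpha$. Put $\lambda_\alpha(\beta_i)=e_i$, and choose non-zero
$v_\alpha\in P_\alpha T_\alpha$ and $v'_\alpha\in T^*_\alpha\circ P_\alpha$.

Let $a$ be one of the $a^j,b^j$, and consider
\[
H=(t-z)^N(t-w)^NY(a,t)F_i(z,w).
\]
Its three fields may be written in any order. Let $u\in T_\alpha$. All terms of
$F_i(z,w)u$ have total degree at least $d_i$. Hence the coefficient of
$z^{d_i-e}w^e$ in $Hu$ is $t^{2N}Y(a,t)F_{i,e}u$. We bound its order in $t$ from
below in three ways.
\begin{itemize}
\item Letting $Y(a,t)$ act first, we see that the order is at least that of
$Y(a,t)u$.
\item If $a=a^i$, let $F_i(t,w)$ act first. Every term of $Hu$ has degree at
least $d_i$ in $(t,w)$, so the order is at least $-e$.
\item If $a=b^i$, let $F_i(z,t)$ act first. Every term has degree at least $d_i$
in $(z,t)$, so the order is at least $e$.
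\end{itemize}
Applying this to the factors of $P_\alpha$ in turn, we get the first bound in
\eqref{eq:good} for the $a^j,b^j$, with $\kappa=2Nr$.

Dually, let $u'\in T^*_\alpha$. All terms of $u'\circ F_i(z,w)$ have total degree
at most $d_i$. So the coefficient of $z^{d_i-e+N}w^{e+N}$ in $u'\circ H$ is
$u'\circ F_{i,e}Y(a,t)$. Its degree in $t$ exceeds that of $u'\circ Y(a,t)$ by at
most $2N$. Placing $F_i(t,w)$ or $F_i(z,t)$ on the left shows that this degree is
at most $d_i+N-e$ if $a=a^i$, and at most $e+N$ if $a=b^i$. This gives the second
bound for the $a^j,b^j$.

For $a\in V^0$ both bounds hold because $T_\alpha$ has lowest weight in
$V^\alpha$. By \eqref{eq:loc} and \eqref{eq:ass}, if such bounds exist for $a$
and $b$, they exist for every $a_lb$. Finally, $V$ is generated by $V^0$ and the
$a^j,b^j$, by Lemma \ref{le:galois}(1) and the irreducibility of the $V^\beta$.
\end{proof}

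Let $\fk$ be the space of those $\chi\in\Hom(A,\C)$ for which there is
$j\in V^0_1$ with $j_0=\chi(\beta)$ on $V^\beta$ for all $\beta$.

\begin{lemma}\label{le:current}
If $V$ is regular, then the $\lambda_\alpha$ lie in finitely many cosets of
$\fk$.
\end{lemma}

\begin{proof}
Let $R$ be the algebra of polynomial functions on $\Hom(A,\C)$, so that
$A\subset R$. It acts on $\prod_{\alpha\in A}V$ and on $\prod_{\alpha\in A}\C$,
in the factor $\alpha$ by evaluation at $\lambda_\alpha$. For $a\in V^\beta$ put
\[
\widetilde Y(a,z)=\big(z^{-\lambda_\alpha(\beta)}Y(a,z)\big)_{\alpha\in A}.
\]
These series are mutually local. By \eqref{eq:good} they are lower truncated on
$\mathbf v=(v_\alpha)$, and hence on all vectors generated from $\mathbf v$. On
such vectors they satisfy \eqref{eq:ass} with the right side multiplied by
$(1+t/w)^{-\beta}\in R[[t/w]]$. So the $R$-span $\cM$ of the coefficients of the
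series $\widetilde Y(a,z)\mathbf v$ is stable under all of them. Let
$\cZ\subset\prod_\alpha\C$ be the image of $\cM$ under $\mathbf v'=(v'_\alpha)$.
It is spanned over $R$ by the elements
\[
\phi(c)=\big(\langle v'_\alpha,Y(c,1)v_\alpha\rangle\big)_{\alpha},
\qquad c\in V^0.
\]

We claim that $\cZ$ is a finitely generated $R$-module. Let $a\in V^\beta$ and
$b\in V^{-\beta}$ be homogeneous, and let $l\ge2\kappa(a)+2$. By \eqref{eq:good},
the rational form
\[
z^{\kappa(a)-\lambda_\alpha(\beta)}(z-1)^{-l}
\langle v'_\alpha,Y(a,z)Y(b,1)v_\alpha\rangle\,dz
\]
is regular at $0$ and at $\infty$. Its residue at $1$ therefore vanishes, that
is,
\[
\phi(a_{-l}b)=-\sum_{i\ge1}\binom{\kappa(a)-\beta}{i}\phi(a_{i-l}b).
\]
The binomial coefficients lie in $R$, and the vectors on the right have smaller
weight. The claim follows from Lemma \ref{le:cofinite} by induction on the weight
of $c$.

Let $Z$ be the Zariski closure of $\{\lambda_\alpha\}$, with its reduced
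structure. Then $\cZ$ is a coherent sheaf on $Z$. There is a smooth dense open
subset $Z^\circ$ on which it is locally free. We shall show that the tangent
space of $Z$ lies in $\fk$ at every point $\lambda_\alpha\in Z^\circ$. These
points are dense, so each irreducible component of $Z$ then lies in a coset of
$\fk$, as required.

Fix such an $\alpha$ and a tangent vector $\chi$. Let $\epsilon^2=0$, let $R$ act
on $\C[\epsilon]$ by evaluation at $\lambda_\alpha+\epsilon\chi$, and put
\[
M=\cM\otimes_R\C[\epsilon],\qquad
Y_\epsilon(a,z)=z^{\lambda_\alpha(\beta)}\widetilde Y(a,z)\quad(a\in V^\beta).
\]
The fields $Y_\epsilon$ satisfy \eqref{eq:ass} up to the factor
$(1+t/w)^{-\epsilon\chi(\beta)}$. So $M/\epsilon M$ and $\epsilon M$ are weak
$V$-modules. On $M$ we have
\begin{equation}\label{eq:translate}
[L(-1),Y_\epsilon(a,z)]
=\big(\partial_z+\epsilon\chi(\beta)z^{-1}\big)Y_\epsilon(a,z).
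\end{equation}
Projection to the factor $\alpha$ induces a surjective homomorphism
$\pi:M/\epsilon M\to V$.

The $\C[\epsilon]$-module $\cZ\otimes_R\C[\epsilon]$ is free. So the projection
$\cZ\to\C$ to the factor $\alpha$ lifts to an $R$-linear map
$\cZ\to\C[\epsilon]$. Composing with $\mathbf v'$, we get a $\C[\epsilon]$-linear
map $\Psi:M\to\C[\epsilon]$ with
$\Psi(\epsilon u)=\epsilon\langle v'_\alpha,\pi(u)\rangle$. Hence $\pi$ maps the
kernel of $\epsilon:M/\epsilon M\to\epsilon M$ to a submodule of $V$ killed by
$v'_\alpha$, that is, to zero. So there is a homomorphism $\pi':\epsilon M\to V$
with $\pi'(\epsilon u)=\pi(u)$.

Since $V$ is regular, $\pi$ splits. Thus there is $u\in M$ with $\pi(u)=\vac$ and
$L(-1)u\in\epsilon M$. Put $j=\pi'(L(-1)u)$ and $f(z)=Y_\epsilon(a,z)u$. By
\eqref{eq:translate},
\[
-\partial_z\big(e^{-zL(-1)}f(z)\big)
=e^{-zL(-1)}\big(Y_\epsilon(a,z)L(-1)u+\chi(\beta)z^{-1}\epsilon f(z)\big).
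\]
The left side has residue zero. The right side has coefficients in $\epsilon M$.
By skew symmetry, $\pi'$ maps it to $Y(j,-z)a+\chi(\beta)z^{-1}a$. Hence
$j_0a=\chi(\beta)a$ for all $\beta$ and all $a\in V^\beta$. The component of $j$
in $V^0_1$ has the same property, so $\chi\in\fk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
For a subgroup $K\subset A$ of finite index, the group
$\Gamma=\Hom(A/K,\C^\times)$ acts on $V$, and
$V^\Gamma=\bigoplus_{\alpha\in K}V^\alpha$. If $V^\Gamma\cong C\otimes V_K$ with
$C$ regular, then $V$ is regular by Lemma \ref{le:lattice} and Proposition
\ref{pr:twisted}.

Conversely, let $V$ be regular. Choose $j\in V^0_1$ linearly in $\chi\in\fk$, and
identify $\fk$ with the resulting subspace $\fh\subset V^0_1$. For $h,h'\in\fh$
we have $h_kh'=\delta_{k,1}\langle h,h'\rangle\vac$ for $k\ge0$, with a symmetric
bilinear form $\langle\ ,\ \rangle$. For $h\in\fh\cap\Hom(A,\Q)$ we use Li's
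operator \cite{Li97}
\[
\Delta(h,z)=z^{h_0}\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}h_kz^{-k}\Big).
\]
The commutator formula gives
$\Delta(h,z)Y(a,t)=Y(\Delta(h,z+t)a,t)\Delta(h,z)$. So replacing $Y_M(a,z)$ by
$Y_M(\Delta(h,z)a,z)$ is an equivalence $M\mapsto M^{(h)}$ from weak modules to
$\exp(2\pi\sqrt{-1}\,h_0)$-twisted weak modules.

Put $P=\fh\cap\Hom(A,\Z)$, and let $P_0$ be the subgroup of those $h\in P$ with
$V^{(h)}\cong V$. For $h\in P_0$, an isomorphism $\psi_h:V\to V^{(h)}$ is unique
up to a scalar. The torus $\Hom(A,\C^\times)$ acts by conjugation on the line
which it spans. Hence $\psi_h$ shifts the $A$-grading by some $\sigma(h)\in A$.
The map $\psi_h$ is also an isomorphism $V^{(h')}\to V^{(h'+h)}$ for every
$h'\in P$. In particular $\sigma$ is additive. Put $K=\sigma(P_0)$.

We show that $K$ has finite index. By Lemma \ref{le:current} there are
$h^\alpha\in P$ such that $\lambda_\alpha+h^\alpha$ takes only finitely many
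values. For fixed $a\in V^\beta$, the expression $z^{-h(\beta)}\Delta(h,z)a$ is a
polynomial in $z^{-1}$. Its degree is bounded, and its coefficients lie in a
finite-dimensional subspace of $V^\beta$, independently of $h$. So
\eqref{eq:good} gives a single function $\kappa'$ with
$v_\alpha\in(V^{(h^\alpha)})_{\kappa'}$ for all $\alpha$. By Lemma
\ref{le:compact}, the irreducible modules $V^{(h^\alpha)}$ fall into finitely
many isomorphism classes. If $V^{(h^\alpha)}\cong V^{(h)}$, then
$\psi_{h-h^\alpha}(v_\alpha)$ is a non-zero vector of the finite-dimensional
space $(V^{(h)})_{\kappa'}$, and its degree lies in $\alpha+K$. Hence $A/K$ is
finite.

It follows that $P_0$ has the same rank as $A$, so $\fk=\Hom(A,\C)$. For
$h\in P_0$ and $h'\in\fh$ we have
$\Delta(h,z)h'=h'+\langle h,h'\rangle z^{-1}\vac$. Hence $\psi_h(\vac)$ is killed
by $h'_k$ for $k>0$, and $h'(\sigma(h))=-\langle h,h'\rangle$. As $K$ has finite
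index, the form is non-degenerate. We use it to embed $A$ in $\fh$. Then
$\sigma(h)=-h$ and $K=P_0$.

Let $M(1)$ be the Heisenberg vertex algebra generated by $\fh$, with standard
conformal vector $\omega^\fh$ and Fock modules $M(1,\alpha)$. By
\cite[Theorem 1.7.3]{FLM}, $V^\alpha=\Omega^\alpha\otimes M(1,\alpha)$, where
$\Omega^\alpha$ is the common kernel of the $h_k$, $k>0$. Put $C=\Omega^0$. Each
$\Omega^\alpha$ is an irreducible $C$-module. Choose $\xi\in\fh$ with
$L(1)h=-2\langle\xi,h\rangle\vac$ for all $h\in\fh$. Then
$\omega^C=\omega-\omega^\fh-L(-1)\xi$ commutes with $\fh$, and $(C,\omega^C)$ is
a simple vertex operator algebra of CFT type.

For $\alpha\in K$ put $e^\alpha=\psi_{-\alpha}(\vac)\in\Omega^\alpha$. Since
$\Delta(h,z)$ fixes $C$, we have $c_ke^\alpha=0$ for $c\in C$ and $k\ge0$. Hence
$\Omega^\alpha\cong C$ by \cite[Proposition 4.7.7]{LL}. Thus
$V^\Gamma=C\otimes B$, where $B=\bigoplus_{\alpha\in K}M(1,\alpha)$ is the
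commutant of $C$ in $V^\Gamma$. In $B$ we have
$L(-1)e^\alpha=\alpha_{-1}e^\alpha$ and $Y(e^\alpha,z)e^\beta\ne0$. So
$Y(e^\alpha,z)$ is the usual lattice vertex operator for some $2$-cocycle
$K\times K\to\C^\times$. Locality forces $K$ to be even and the commutator of the
cocycle to be $(-1)^{\langle\alpha,\beta\rangle}$. Therefore $B\cong V_K$
(cf.\ \cite{LX}).

It remains to show that $C$ is regular. Every $g\in\Gamma$ has the form
$\exp(2\pi\sqrt{-1}\,h_0)$ with $h\in\Hom(A,\Q)$, so $V$ is $g$-regular. By
Proposition \ref{pr:twisted}, $C\otimes V_K$ is regular. Let $M'\subset M$ be
weak $C$-modules. A projection $M\otimes V_K\to M'\otimes V_K$ preserves the
vectors killed by all non-negative modes of $V_K$. So it restricts to a
projection $M\otimes\vac\to M'\otimes\vac$, and $C$ is regular.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:example}}\label{se:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
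If $V^G$ is regular, then so is $V$ by Proposition \ref{pr:twisted}.

Suppose that $V$ is regular. By Lemma \ref{le:galois}(1), $G$ acts on $A$ by
group automorphisms. By averaging, we may choose the subspace $\fh$ in the
preceding proof to be $G$-stable. The remaining constructions depend only on
$\fh$. So $G$ preserves $K$, $C$, $\omega^C$ and $V_K$, and it normalizes
$\Gamma$.

By Lemma \ref{le:cofinite} with $A=0$, the algebra $C$ is $C_2$-cofinite. Its
irreducible weak modules are therefore ordinary modules \cite[Section 5]{ABD}, so
$C$ is regular in the sense of \cite{DLM,SY}. Let $g\in G$ act on $C\otimes V_K$
as $g_1\otimes g_2$. By \cite[Theorem 1.1]{SY}, quoted in the introduction,
$C^{\langle g_1\rangle}$ is regular. Hence $C$ is $g_1$-regular by Proposition
\ref{pr:twisted}, and $C\otimes V_K$ is $g_1\otimes g_2$-regular by Lemma
\ref{le:lattice}.

We now apply Proposition \ref{pr:twisted} three more times. First,
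$(C\otimes V_K)^G=V^{\Gamma G}$ is regular. Second, since $\Gamma G$ is finite,
$V$ is $g$-regular for every $g\in\Gamma G$. Third, $V^G$ is regular.
\end{proof}

\begin{remark}
By Proposition \ref{pr:twisted}, the grading in Theorem \ref{th:main} may depend
on the element of $G$. It is enough that each $g\in G$ fix $\omega$ and permute
the components of some strong grading of CFT type.
\end{remark}

Our example is a differential field, regarded as a commutative vertex algebra.
Modules for fixed point subfields of such algebras were studied by Tanabe
\cite{T09}.

\begin{proof}[Proof of Theorem \ref{th:example}]
Let
\[
F=\C(x)\big(\sqrt{x-a}\ \big|\ a\in\C\big),\qquad D=d/dx,\qquad
Y(b,z)b'=(e^{zD}b)b'.
\]
Since $F$ is a field, this vertex algebra is simple.

Let $M$ be a non-zero cyclic weak $F$-module, and let $R$ be the commutative
algebra of operators on $M$ generated by all modes. Then $Y_M$ is a homomorphism
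of differential algebras $F\to R((z))$. In particular $Y_M(x,z)=z+c$ with
$c\in R$. The series $f=Y_M(\sqrt{x-a},z)$ satisfies $f^2=z+c-a$. If $c-a$ lay in
a maximal ideal $\mathfrak m$, then $z$ would be a square in
$(R/\mathfrak m)((z))$, which is impossible. So $z+c-a$ is a unit of $R[[z]]$.
The equation $\partial_zf=f/(2(z+c-a))$ then shows that $f$ has no pole.

The elements $\sqrt{x-a}$ and $(x-a)^{-1}$ generate $F$ as a $\C$-algebra. Hence
no field has a pole on any weak $F$-module $M$, and
$Y_M(b,z)=\sum_{k\ge0}(D^kb)_{-1}z^k/k!$. The map $b\mapsto b_{-1}$ makes $M$ a
vector space over $F$, and the submodules are exactly the subspaces. Thus $F$ is
regular.

By Kummer theory there is an automorphism $g$ of $F$ over $\C(x)$ which changes
the sign of $\sqrt x$ and fixes $\sqrt{x-a}$ for $a\ne0$. It commutes with $D$.
Its fixed field is generated over $\C(x)$ by the $\sqrt{x-a}$ with $a\ne0$, so it
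embeds in $\C((x))$ as a differential field. Hence
\[
Y_M(b,z)=b(z)+\epsilon\,(Db)(z)
\]
makes $M=\C[\epsilon]/(\epsilon^2)$ a weak $F^{\langle g\rangle}$-module. Since
$x_{-1}$ acts as $\epsilon$, the submodule $\C\epsilon$ has no complement.
\end{proof}

\end{document}
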